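\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\bF}{\mathbb F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Solvability of arithmetic PDEs]{Solvability of arithmetic PDEs: a Malgrange--Ehrenpreis theorem over $\mathbb C_p$}
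\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11S20, 11S15, 12H10, 53C21}

\begin{abstract}
We prove a general existence theorem for the arithmetic PDEs of Buium and Miller. For almost every tuple of Frobenius elements in the absolute Galois group of $\Qp$, every non-zero linear operator, of any order and with any coefficients, is surjective on $\Cp$, with an optimal bound on the solution. Surjectivity extends to all non-degenerate systems. We deduce a Hensel lemma and an open mapping theorem for non-linear equations, and we solve the prescribed Ricci curvature and Einstein equations near the identity metric for the arithmetic Levi-Civita connection.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BMP} Buium and Miller introduced partial differential equations whose unknowns are $p$-adic numbers. The partial derivatives are the Fermat quotients attached to several Frobenius elements $\phi_1,\ldots,\phi_n$ in the absolute Galois group of $\Qp$. In \cite{BM1,BM2} they built a Riemannian geometry on this foundation.

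The present paper asks when such an equation has a solution. The question is already non-trivial for one linear equation, such as
$$a\,\phi_1\phi_2(u)+b\,\phi_2\phi_1(u)+c\,\phi_1^2(u)+u=f.$$
All the $\phi_i$ agree on the residue field, so reduction modulo the maximal ideal loses the equation. Moreover the $\phi_i$ may generate a dense subgroup of the Galois group, and the Galois cohomology of $\Cp$ does not vanish.

We show that, for almost all choices of the $\phi_i$, every non-trivial linear equation is nevertheless solvable in $\Cp$. This is an analogue of the theorem of Malgrange and Ehrenpreis \cite{Eh,Ma}, with $\Cp$ in the role of the space of distributions. In analysis that theorem fails for variable coefficients, by Lewy's example \cite{Le}. Here the coefficients are arbitrary, and this allows us to treat non-linear equations as well.

\subsection{Overview of previous work}
Arithmetic ODEs were introduced in \cite{Bu95}. They involve one Frobenius lift on an unramified ring, and non-singular equations can be solved digit by digit. This yields the Hensel lemma of B\'elair, Macintyre and Scanlon \cite{BMS} and the existence result \cite[Prop. 2.20]{BM1} on which arithmetic geodesics and parallel transport rest. Linear equations with one arithmetic and one geometric direction were studied in \cite{BS}.

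Ramified solutions appear in \cite{BM20}, and several directions at one prime appear in \cite{BMP}. These papers treat special equations, namely $\delta$-characters and $\delta$-modular forms. The functions that arithmetic PDEs define on a finite extension of $\Zp$ are described in \cite{DMT}. The Levi-Civita theorem of \cite{BM1} solves algebraic equations for a connection, the metric being given. We know of no earlier existence theorem for general equations in which the unknown is differentiated in several arithmetic directions.

On the Galois side, the closest result is the vanishing of the cohomology of $\Cp$ over deeply ramified fields, due to Tate \cite{Ta} and Coates--Greenberg \cite{CG}. It solves equations $\sigma(u)-u=f$. Tate's theorem on traces is the main arithmetic input below.

\subsection{Framework and results of this paper}
Let $\fG$ be the absolute Galois group of $\Qp$, acting on $\Cp$. The {\bf Frobenius automorphisms} are the elements of $\fG$ that induce the $p$-power map on the residue field. They form a coset of the inertia group, so they carry a Haar probability measure, to which the words `almost all' refer.

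Fix a tuple $\Phi=(\phi_1,\ldots,\phi_n)$ of Frobenius automorphisms. For a word $\mu=i_1\ldots i_s$ put $\phi_\mu=\phi_{i_1}\cdots\phi_{i_s}$. The ring $\cD$ of {\bf linear arithmetic differential operators} consists of the formal finite sums
$$P=\sum_\mu a_\mu\phi_\mu,\ \ \ a_\mu\in\Cp,$$
multiplied by the rule $\phi_i\cdot a=\phi_i(a)\phi_i$. It acts on $\Cp$. Put $\|P\|=\max|a_\mu|$ and $D(r)=\{u\in\Cp:|u|<r\}$. An $m\times l$ matrix over $\cD$ is {\bf non-degenerate} if it is not the product of an $m\times(m-1)$ matrix and an $(m-1)\times l$ matrix over $\cD$. This replaces the classical condition that the symbol have rank $m$.

\begin{theorem}\label{main}
(Arithmetic Malgrange--Ehrenpreis Theorem) For almost all $\Phi$ the following hold.

1) Every non-zero $P\in\cD$ maps $D(r)$ onto $D(\|P\|r)$ for all $r>0$. In particular $P\colon\Cp\to\Cp$ is surjective.

2) Every non-degenerate $m\times l$ matrix over $\cD$ maps $\Cp^l$ onto $\Cp^m$.
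\end{theorem}

More precisely, the theorem holds for the {\bf generic} tuples of Definition \ref{generic}. For instance a pair $(\phi_1,\phi_2)$ is generic as soon as $\phi_1$ and $\phi_2$ differ on the subfield of degree $p$ of $\Qp(\zeta_{p^2})$.

Assertion 1 is a case of a theorem about arbitrary Galois automorphisms. Call a finite set $S\subset\fG$ {\bf $p$-separated} if for every $S'\subset S$ with $|S'|\geq2$ there is a cyclic extension $F'/F$ of degree $p$, with $F$ finite over $\Qp$, such that the elements of $S'$ all agree on $F$ but do not all agree on $F'$. Examples are the sets whose elements are distinct on the maximal Galois $p$-extension of $\Qp$.

\begin{theorem}\label{scalar}
Let $S\subset\fG$ be $p$-separated and let $a_\sigma\in\Cp$, $\sigma\in S$, be not all zero. Then $u\mapsto\sum a_\sigma\sigma(u)$ maps $D(r)$ onto $D(r\max|a_\sigma|)$ for all $r>0$.
\end{theorem}

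Dedekind's lemma says only that this map is non-zero. For $|S|=2$ the hypothesis is necessary; see Remark \ref{sharp}. We do not know if it is necessary for larger $S$.

For non-linear equations we obtain Theorem \ref{hensel}. It says that, for generic $\Phi$, a simple solution of an arithmetic PDE modulo the maximal ideal lifts to an exact solution, and that a system defines an open map wherever its linearization is non-degenerate.

Finally we return to the geometry of \cite{BM1}. Let $\cO$ be the valuation ring of $\Cp$ and $\fm$ its maximal ideal. For a symmetric $q\in\GL_n(\cO)$ with $q\equiv1$ mod $p$, let $\Ric(q)$ be the symmetrized Ricci tensor of the arithmetic Levi-Civita connection of $q$; see Definition \ref{ricci}. The following is an analogue of DeTurck's theorem \cite{DT}.

\begin{theorem}\label{einstein}
Let $n\geq2$, let $\Phi$ be generic, let $\lambda\in\fm$, and let $T\in\Mat_n(\cO)$ be symmetric. Consider the equation
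$$\Ric(q)=\lambda q+T,\ \ \ q\equiv1\ \ \textup{mod}\ \ p.$$

1) If $T\equiv0$ mod $\fm$ then it has a solution.

2) If $p\nmid n$ then it has a solution if and only if the contracted Bianchi identity holds modulo $\fm$, that is, $2\sum_jT_{jl}\equiv\tr T$ mod $\fm$ for all $l$.
\end{theorem}

The proofs rest on the criterion of Theorem \ref{criterion}. An operator $P$ has a model in characteristic $p$ on each finite quotient of $\fG$. We show that a single functional vanishing on the image of $P$ forces the kernels of these models to have positive density along $p$-towers. It then remains to see that these densities tend to $0$. That is a question of mod $p$ L\"uck approximation, of the kind studied in \cite{BLLS,JS}, and we prove what we need directly. In doing so we use the ideas of local indicability and of linearization from \cite{Hi}, Cohn's skew fields \cite{Co}, and Langton's method of semistable reduction \cite{La}.

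\subsection{Notation and conventions}
As in \cite{BM1} the prime $p$ is odd, $K$ is the completion of $\Qp^{\textup{ur}}$, and $K^{\textup{alg}}$ is its algebraic closure in $\Cp$. The latter is the union of the $\fG$-stable complete discretely valued fields $K_\pi=K(\pi)$, with valuation rings $R_\pi$ and prime elements $\pi$. We put $k=\cO/\fm$, and a bar denotes reduction modulo $\fm$. We write $\fG(E/F)$ for a Galois group, $\fG_E\subset\fG$ for the subgroup fixing $E$, and $\mathfrak I\subset\fG$ for the inertia group. The maximal Galois $p$-extension of $F$ is $F(p)$. The homomorphism $\deg\colon\fG\to\Zp$ is the unramified character with value $1$ on Frobenius automorphisms, and $\fG^0$ is its kernel. Vectors and matrices carry the maximum norm.

\subsection{Leitfaden}
Section 2 collects preliminaries and introduces generic tuples. Section 3 proves the criterion for solvability. Section 4 applies it to single equations and Section 5 to systems. Section 6 treats non-linear equations and Ricci curvature.

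\section{Preliminaries}

\subsection{Successive approximation}
By an {\bf operator} we mean a finite sum $P=\sum_{\sigma\in S}A_\sigma\sigma$, where $S\subset\fG$ and the $A_\sigma$ are $m\times l$ matrices over $\Cp$. It defines a continuous $\Qp$-linear map $\Cp^l\to\Cp^m$. We put $\|P\|=\max|A_\sigma|$.

\begin{definition}
An operator $P$ is {\bf strictly surjective} if $\|P\|\leq1$ and $P(D(r)^l)=D(r)^m$ for all $r>0$.
\end{definition}

\begin{lemma}\label{approx}
Let $P$ be an operator and let $\kappa>0$ be such that $D(r)^m\subset P(D(\kappa r)^l)$ for all $r>0$. Fix $r>0$ and $0<\theta<1$. Let $\cN\colon D(\kappa r)^l\to\Cp^m$ satisfy $\cN(0)=0$ and $|\cN(u)-\cN(u')|\leq\theta\kappa^{-1}|u-u'|$. Then $D(r)^m\subset(P+\cN)(D(\kappa r)^l)$.
\end{lemma}

{\it Proof}. Let $f\in D(r)^m$ and $u_0=0$. If $e_j:=f-(P+\cN)(u_j)$ lies in $D(\theta^jr)^m$, choose $v_j\in D(\kappa\theta^jr)^l$ with $Pv_j=e_j$ and put $u_{j+1}=u_j+v_j$. Then $e_{j+1}=\cN(u_j)-\cN(u_{j+1})$ lies in $D(\theta^{j+1}r)^m$. The $u_j$ converge to a preimage of $f$. \qed

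\medskip

In particular, for $\|P\|\leq1$, strict surjectivity depends only on the matrices $\overline A_\sigma$.

\subsection{Traces}
We use the following theorem of Tate \cite[\S3.2, Prop. 9]{Ta}. If $F_\infty$ is a ramified $\Zp$-extension of a finite extension of $\Qp$ and $L/F_\infty$ is finite, then the trace of the valuation ring of $L$ contains the maximal ideal of $F_\infty$.

\begin{lemma}\label{trace}
Every finite subset of $\fG^0$ lies in a closed subgroup $H\subset\fG^0$ with the following property. For every closed subgroup $H_0\subset H$, every finite Galois extension $E/\Qp$ and every $c>1$, there is $w\in\Qp^{\textup{alg}}$, fixed by $H_0\cap\fG_E$, with
$$|w|<c,\ \ \ \sum_{\gamma\in H_0/(H_0\cap\fG_E)}\gamma(w)=1.$$
\end{lemma}

{\it Proof}. Let $p^s$ exceed the size of the given subset and let $F/\Qp$ be unramified of degree $p^s$, so that $\fG^0\subset\fG_F$. By local class field theory there is a continuous homomorphism $\fG_F\to\Zp^{p^s}$ which is surjective on $\mathfrak I$. Composing with a suitable linear form we get $\chi\colon\fG_F\to\Zp$ that kills the given subset and is non-zero on $\mathfrak I$. Let $F_\infty$ be the fixed field of $\ker\chi$ and put $H=\fG^0\cap\ker\chi$.

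The valuation of $F_\infty$ is not discrete. So Tate's theorem gives $w_1\in EF_\infty$ with $|w_1|<c$ and with trace $1$ over $F_\infty$. The group $H_0/(H_0\cap\fG_E)$ is a subgroup of $\fG(EF_\infty/F_\infty)$. Take $w=\sum g(w_1)$, where $g$ runs through representatives of its right cosets. \qed

\begin{lemma}\label{pgroup}
Let a finite $p$-group $Q$ act linearly on a finite dimensional vector space $V$ over a field $\bF$ of characteristic $p$, and put $N_Q=\sum_{\gamma\in Q}\gamma$. Then
$$|Q|\cdot\dim N_QV\ \leq\ \dim V\ \leq\ |Q|\cdot\dim V^Q.$$
\end{lemma}

{\it Proof}. A non-zero $\bF[Q]$-module has non-zero invariants, so a homomorphism which is injective on invariants is injective. For the first inequality apply this to the map $\bF[Q]^a\to V$ defined by vectors $v_1,\ldots,v_a$ such that the $N_Qv_i$ form a basis of $N_QV$. For the second choose a linear retraction $\ell\colon V\to V^Q$ and apply it to the map sending $v$ to the function $\gamma\mapsto\ell(\gamma v)$ on $Q$. \qed

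\subsection{Generic tuples}

\begin{definition}\label{generic}
The tuple $\Phi$ is {\bf generic} if for every $N\geq1$ there is a continuous homomorphism $\rho\colon\fG\to1+t\Mat_N(\Fp[[t]])$ such that the $nN^2$ entries of $\rho(\phi_1),\ldots,\rho(\phi_n)$ are algebraically independent over $\Fp$.
\end{definition}

The target is a pro-$p$ group, so $\rho$ factors through $\fG(\Qp(p)/\Qp)$. By a theorem of Shafarevich the latter is a free pro-$p$ group of rank $2$ \cite[II.5.6]{Se}. Its Frattini quotient corresponds to the compositum of the unramified extension of degree $p$ and the subfield of degree $p$ of $\Qp(\zeta_{p^2})$.

\begin{proposition}\label{almostall}
1) Almost all $\Phi$ are generic.

2) A pair $(\phi_1,\phi_2)$ whose members differ on the subfield of degree $p$ of $\Qp(\zeta_{p^2})$ is generic.

3) If $\Phi$ is generic then distinct words $\mu$ give distinct automorphisms $\phi_\mu$ of $\Qp(p)$.
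\end{proposition}

{\it Proof}. In assertion 2 the pair is a basis of the free pro-$p$ group. So $\rho(\phi_1)$ and $\rho(\phi_2)$ can be prescribed, and $\Fp((t))$ has infinite transcendence degree over $\Fp$. Assertion 3 holds because distinct words take distinct values on generic matrices of large size.

To prove assertion 1 fix a Frobenius automorphism $\phi$ and choose $\tau\in\mathfrak I$ such that $\phi,\tau$ give a basis. Let $\rho(\tau)$ be diagonal with multiplicatively independent entries in $1+t\Fp[[t]]$. Let $\rho(\phi)-1$ be the matrix all of whose entries are $t$. The Zariski closure of $\rho(\mathfrak I)$ contains the diagonal torus and its conjugate by $\rho(\phi)$. No entry of $\rho(\phi)^{\pm1}$ vanishes, so the Lie algebra of this closure contains a matrix with no zero entry. This Lie algebra is stable under the diagonal torus, so it contains every root space. Hence $\rho(\mathfrak I)$ is Zariski dense in $\GL_N$.

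It follows that proper subvarieties of $\GL_N^n$ meet the compact group $\rho(\mathfrak I)^n$ in sets of measure zero. Indeed, let $Y$ be an irreducible closed subvariety of positive measure and of minimal dimension. Distinct translates of $Y$ under $\rho(\mathfrak I)^n$ meet in sets of measure zero, so they are finite in number. Thus the stabilizer of $Y$ has finite index and is Zariski dense, and $Y=\GL_N^n$.

Now write $\phi_i=\tau_i\phi$ with $\tau_i\in\mathfrak I$. There are countably many $N$ and countably many polynomials over $\Fp$, so assertion 1 follows. \qed

\section{A criterion for solvability}

In this section $P=\sum_{\sigma\in S}A_\sigma\sigma$ with $A_\sigma\in\Mat_m(\cO)$. We denote by $\bF\subset k$ the finite field generated by the entries of the $\overline A_\sigma$.

\subsection{Finite models}
Call a finite Galois extension $E/\Qp$ {\bf admissible} if its residue field contains $\bF$, and put $\Delta_E=\fG(E/\Qp)$. For admissible fields write $E_0\prec E$ if $E_0\subset E$ and $[E:E_0]$ is a power of $p$. For fixed $E_0$ the fields $E\succ E_0$ are closed under composita.

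\begin{definition}
For $E$ admissible let $P_E$ be the $k$-linear endomorphism of the space of functions $y\colon\Delta_E\to k^m$ given by
$$(P_Ey)(g)=\sum_{\sigma\in S}g(\overline A_\sigma)\,y(g\sigma),$$
and put $\nu_E(P)=\dim\ker P_E/|\Delta_E|$. We say that $P$ is {\bf asymptotically invertible} if $\inf_{E\succ E_0}\nu_E(P)=0$ for all admissible $E_0$ containing some fixed finite extension of $\Qp$.
\end{definition}

We also need a twisted version. Let $V$ be a continuous finite dimensional representation of $\fG$ over the discrete field $k$. Define $P_{E,V}$ on functions $\Delta_E\to k^m\otimes V$ by the same formula, with $g(\overline A_\sigma)\otimes V(\sigma)$ in place of $g(\overline A_\sigma)$. Put $\nu_{E,V}(P)=\dim\ker P_{E,V}/(|\Delta_E|\dim V)$. The first assertion below is the familiar monotonicity in $p$-towers; cf. \cite[Lem. 4.1]{BLLS}.

\begin{lemma}\label{monotone}
1) If $E\prec E'$ then $\nu_{E',V}(P)\leq\nu_{E,V}(P)$.

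2) If $V$ factors through $\Delta_E$ then $\nu_{E,V}(P)=\nu_E(P)$.
\end{lemma}

{\it Proof}. The $p$-group $\fG(E'/E)$ acts on $\ker P_{E',V}$ by left translation, with invariants $\ker P_{E,V}$. So assertion 1 follows from Lemma \ref{pgroup}. For assertion 2, the substitution $y(g)\mapsto V(g)y(g)$ transforms $P_{E,V}$ into $P_E\otimes1$. \qed

\medskip

The transpose of $P_E$ defines the {\bf adjoint system}. Its unknown is a function $z$ with values in row vectors, and for each $g$ it has the $m$ scalar equations
\begin{equation}\label{adjoint}
\sum_{\sigma\in S}z(g\sigma^{-1})\cdot(g\sigma^{-1})(\overline A_\sigma)=0.
\end{equation}

\begin{lemma}\label{local}
For every subset $X\subset\Delta_E$ the equations (\ref{adjoint}) with $g\in X$ have rank at least $(m-\nu_E(P))|X|$.
\end{lemma}

{\it Proof}. Choose $(m-\nu_E(P))|\Delta_E|$ independent scalar equations in the whole system. By averaging, some left translate $\gamma X$ indexes at least $(m-\nu_E(P))|X|$ of them. Lift $\gamma$ to $\fG$. The semilinear bijection sending $z$ to $g\mapsto\gamma(z(\gamma^{-1}g))$ carries the solutions of the equations indexed by $X$ onto the solutions of those indexed by $\gamma X$. So the two ranks are equal. \qed

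\subsection{The criterion}

\begin{theorem}\label{criterion}
If $P$ is asymptotically invertible then it is strictly surjective.
\end{theorem}

{\it Proof}. By Lemma \ref{approx} we may assume that the $A_\sigma$ have entries in the Witt ring $W(\bF)$. Fix $r>0$ and put $M=D(r)/pD(r)$. This is a vector space over $k=W(k)/pW(k)$ with a semilinear action of $\fG$. It is enough to show, for every $r$, that $P$ is surjective on $M^m$, because one can then solve $Pu=f$ by $p$-adic approximation. Assume that $P$ is not surjective on $M^m$.

\smallskip

{\it Step 1: solutions of the adjoint system}. There is a non-zero additive map $\xi\colon M^m\to\Fp$ that kills the image of $P$. Write it as
$$\xi(y_1,\ldots,y_m)=\sum_a\operatorname{Tr}_{\bF/\Fp}\eta_a(y_a),$$
with $\eta_a\colon M\to\bF$ linear over $\bF$, and view $\eta=(\eta_1,\ldots,\eta_m)$ as a map from $M$ to row vectors. For $y\in M$ and a column $c\in\bF^m$ we have
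$$0=\xi(P(cy))=\operatorname{Tr}_{\bF/\Fp}\Big(\sum_\sigma\sigma^{-1}\big(\eta(\sigma y)\overline A_\sigma\big)\cdot c\Big).$$
Hence $\sum_\sigma\sigma^{-1}(\eta(\sigma y)\overline A_\sigma)=0$. Replace $y$ by $g^{-1}y$ and apply $g$. We find that
$$z_y\colon\fG\to\bF^m,\ \ \ z_y(g):=g(\eta(g^{-1}y)),$$
satisfies (\ref{adjoint}) for all $g\in\fG$. The map $y\mapsto z_y$ is $\bF$-linear, and
\begin{equation}\label{equiv}
z_{\gamma y}(g)=z_y(\gamma^{-1}g)\ \ \ \text{if $\gamma\in\fG$ acts trivially on $\bF$.}
\end{equation}

\smallskip

{\it Step 2: choices}. Since $\Qp^{\textup{alg}}$ is dense in $\Cp$, there is an algebraic $u_0\in D(r)$ whose class $y_0\in M$ has $\eta(y_0)\neq0$. Choose an admissible $E_0$ containing $u_0$ with $\inf_{E\succ E_0}\nu_E(P)=0$. Put $U=\fG_{E_0}$ and $d=[E_0:\Qp]$.

The subgroup of $\Zp$ generated by $\deg S$ is free abelian of finite rank. Fix a basis of it. Let $J$ be a cube in this group whose side is a multiple of $d$, and put
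$$J^+=J\cup\bigcup_{\sigma\in S}(J-\deg\sigma),\ \ \ J_0=J\cap\deg U.$$
The index of $\deg U$ in $\Zp$ divides $d$, so $|J_0|\geq|J|/d$. Take the side large, and then choose $E\succ E_0$, in such a way that
\begin{equation}\label{small}
m(|J^+|-|J|)<\frac{|J|}{2d^2},\ \ \ \nu_E(P)<\frac1{2d^2}.
\end{equation}
Let $s$ be such that the elements of $J^+$ are distinct modulo $p^s$. By Lemma \ref{monotone} we may assume that $E$ contains the unramified extension of $\Qp$ of degree $p^s$.

For $j\in J^+$ choose $g_j\in\fG$ of degree $j$, with $g_j\in U$ for $j\in J_0$. Let $H\subset\fG^0$ be a subgroup as in Lemma \ref{trace} that contains the finitely many elements
$$g_j\,\sigma^{-1}\,g_{j-\deg\sigma}^{-1},\ \ \ j\in J,\ \ \sigma\in S.$$
Put $H'=H\cap\fG_E$. Let $X$ and $X^+$ be the images in $\Delta_E$ of $\bigcup_{j\in J}Hg_j$ and $\bigcup_{j\in J^+}Hg_j$. The cosets $Hg_j$ have disjoint images, because $\deg$ modulo $p^s$ factors through $\Delta_E$. So $|X|=|J|\cdot[H:H']$ and $|X^+|=|J^+|\cdot[H:H']$.

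If $y\in M$ is fixed by $H'$ then, by (\ref{equiv}), the restriction of $z_y$ to $\bigcup_{j\in J^+}Hg_j$ factors through $X^+$. Let $\mathcal Z$ be the $\bF$-vector space of the functions on $X^+$ obtained in this way. We bound its dimension from both sides.

\smallskip

{\it Step 3: the upper bound}. For $j\in J$ and $\sigma\in S$ we have $Hg_j\sigma^{-1}=Hg_{j-\deg\sigma}$. So the equations (\ref{adjoint}) with $g\in X$ involve only values on $X^+$, and they hold on $\mathcal Z$. By Lemma \ref{local} and (\ref{small}),
\begin{equation}\label{upper}
\dim\mathcal Z\leq m|X^+|-(m-\nu_E(P))|X|<|X|/d^2.
\end{equation}

\smallskip

{\it Step 4: the lower bound}. The group $Q=(H\cap U)/H'$ embeds in $\fG(E/E_0)$, so it is a $p$-group. Its order is at least $[H:H']/d$. By (\ref{equiv}) it acts on $\mathcal Z$ by left translation. By Lemma \ref{trace} there is $w$, fixed by $H'$, with $N_Qw=1$ and $u_0w\in D(r)$. Let $y_1\in M$ be the class of $u_0w$.

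Let $k_s\subset k$ be the extension of $\Fp$ of degree $p^s$. It is fixed pointwise by $H$. Thus for $c\in k_s$ the element $cy_1$ is fixed by $H'$ and $N_Q(cy_1)=cy_0$. It follows that $N_Q\mathcal Z$ contains all the functions $z_{cy_0}$. Their values at the $g_j$ with $j\in J_0$ are
$$z_{cy_0}(g_j)=\eta\big(g_j^{-1}(c)\,y_0\big).$$
The image $\overline U$ of $U$ in $\fG(k_s/\Fp)$ is a $p$-group in which these $g_j$ are distinct. Choose $c_0\in k_s$ with $N_{\overline U}c_0=1$ and an index $a$ with $\eta_a(y_0)\neq0$. The values of the function $\gamma\mapsto\eta_a(\gamma^{-1}(c_0)y_0)$ on $\overline U$ have non-zero sum. By Lemma \ref{pgroup} its translates span all functions $\overline U\to\bF$. These translates arise by replacing $c_0$ with its conjugates. Therefore $\dim N_Q\mathcal Z\geq|J_0|$. By Lemma \ref{pgroup} again,
$$\dim\mathcal Z\geq|Q|\cdot|J_0|\geq|X|/d^2.$$
This contradicts (\ref{upper}). \qed

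\section{Single linear equations}

\begin{example}\label{examples}
A finite Galois $p$-extension is a tower of cyclic extensions of degree $p$. So a finite set of automorphisms that are distinct on $\Qp(p)$ is $p$-separated. So is every finite subset of a pro-$p$ subgroup of $\fG$, such as the wild inertia group.

If $\phi_1,\ldots,\phi_n$ agree on the maximal tame extension of $\Qp$, then every finite set of automorphisms $\phi_\mu$ is $p$-separated. Indeed words of different lengths differ on the unramified $\Zp$-extension, and words of the same length lie in one coset of the wild inertia group.
\end{example}

\begin{proposition}\label{scalarmodel}
If $S$ is non-empty and $p$-separated and $a_\sigma\in\cO^\times$ for $\sigma\in S$, then $P=\sum a_\sigma\sigma$ is asymptotically invertible.
\end{proposition}

{\it Proof}. We use induction on $|S|$. If $|S|=1$ then $P_E$ is invertible. Let $|S|\geq2$. Multiplying $P$ on the left by an element of $\fG$ only permutes the rows of $P_E$, so we may assume $1\in S$. Then there is a finite extension $F/\Qp$ such that $S\subset\fG_F$ and $S$ generates a non-trivial closed subgroup $\mathfrak H$ of $\fG(F(p)/F)$.

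There is a continuous surjective homomorphism $\chi\colon\mathfrak H\to\Zp$. This is clear if $\deg$ is non-zero on $\mathfrak H$. Otherwise $\mathfrak H\subset\fG(F(p)/F_1)$, where $F_1$ is the unramified $\Zp$-extension of $F$. The field $F_1$ has $p$-cohomological dimension at most $1$, so this last group and its closed subgroups are free pro-$p$ groups \cite[I.4.2, II.2.1, II.3.3]{Se}.

Let $0<\epsilon<1/2$. Apply the pigeonhole principle to the $p^s$ multiples of the vector $(\chi(\sigma))_{\sigma\in S}$ modulo $p^s$. For $s$ large we get an integer $b\not\equiv0$ mod $p^s$ and integers $n_\sigma$ with
$$n_\sigma\equiv b\chi(\sigma)\ \ \textup{mod}\ \ p^s,\ \ \ -\epsilon p^s\leq n_\sigma\leq\epsilon p^s.$$
We have $n_1=0$, and $n_\sigma\neq0$ when $\chi(\sigma)$ is a unit, which happens for some $\sigma$. So the $n_\sigma$ are not all equal, and $b_0:=\gcd(b,p^s)\leq\epsilon p^s$. Let $P'$ be the sum of the terms of $P$ for which $n_\sigma$ takes its maximal value $n_{\max}$. It is one of the finitely many non-empty proper subsums of $P$, to all of which the induction hypothesis applies.

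Let $E_0\supset F$ be admissible and large enough for all these subsums; this condition does not depend on $\epsilon$. Choose $E\succ E_0$ with $\nu_E(P')<\epsilon$. By Lemma \ref{monotone} we may adjoin to $E$ the conjugates of any finite Galois $p$-extension of $F$. So we may assume that $\chi$ modulo $p^s$ defines a homomorphism on the subgroup of $\Delta_E$ generated by $S$. Choosing representatives for the left cosets of this subgroup we get a height function
$$h\colon\Delta_E\to\{0,\ldots,p^s-1\},\ \ \ h(g\sigma)\equiv h(g)+n_\sigma\ \ \textup{mod}\ \ p^s,$$
whose values are the multiples of $b_0$, each taken equally often.

Call $g$ good if $\epsilon p^s\leq h(g)<(1-\epsilon)p^s$. All but at most $4\epsilon|\Delta_E|$ elements are good. The row of $P_E$ indexed by a good $g$ involves only unknowns of height at most $h(g)+n_{\max}$. Its part of exactly that height is the corresponding row of $P'_E$. Hence a linear relation among good rows of $P_E$ gives, on looking at the rows of largest height that occur in it, a relation among the corresponding rows of $P'_E$. So the rank of $P_E$ is at least the rank of the good rows of $P'_E$. We conclude that $\nu_E(P)\leq\nu_E(P')+4\epsilon<5\epsilon$. \qed

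\medskip

{\it Proof of Theorem \ref{scalar} and of assertion 1 in Theorem \ref{main}}. Divide by a coefficient of largest absolute value. By Lemma \ref{approx} we may discard the terms whose coefficients lie in $\fm$. Theorem \ref{scalar} then follows from Proposition \ref{scalarmodel} and Theorem \ref{criterion}. By Proposition \ref{almostall} and Example \ref{examples} it applies to every non-zero $P\in\cD$ when $\Phi$ is generic. \qed

\begin{remark}\label{sharp}
1) The field $\Cp$ cannot be replaced by $K^{\textup{alg}}$. If $\phi_1u-\phi_2u=1$ and $\tau=\phi_1^{-1}\phi_2\in\mathfrak I$, then $\tau^ju=u-j$ for all $j$. So $u$ has infinitely many conjugates over $K$.

2) Open discs cannot be replaced by closed discs, since $(\phi_1-\phi_2)\cO\subset\fm$.

3) If $\{\sigma,\sigma'\}$ is not $p$-separated then $\sigma u-\sigma'u=1$ has no solution in $\Cp$. Indeed $\tau=\sigma^{-1}\sigma'$ then has profinite order prime to $p$. So $\tau^j\to1$ along a sequence of integers $j$ prime to $p$, whereas $|\tau^ju-u|=|j|=1$.

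4) In \cite{BMP} the tuple $\Phi$ is called monomially independent if the $\phi_\mu$ are distinct. This is not enough for Theorem \ref{main}. Let $\tau\in\mathfrak I$ have order prime to $p$ and generate the tame inertia group, and put $\phi_2=\tau\phi_1$. The tame relation $\phi_1\tau\phi_1^{-1}=\tau^p$ shows that the $\phi_\mu$ are distinct. But $\phi_1-\phi_2$ is not surjective, by 3).
\end{remark}

\section{Linear systems}

\subsection{Pencils}
Put $\phi_0=1$. Let $C$ be a field equipped with automorphisms $\phi_1,\ldots,\phi_n$. A {\bf pencil} over $C$ is an expression $L=\sum_{i=0}^nA_i\phi_i$ with $A_i\in\Mat_m(C)$. For a subspace $Y\subset C^m$ put $L[Y]=\sum_iA_i\phi_i(Y)$, and call $e(Y)=\dim Y-\dim L[Y]$ the {\bf excess} of $Y$. The pencil is {\bf semistable} if no subspace has positive excess. For $B,B'\in\GL_m(C)$ the pencil $BLB'$ has coefficients $BA_i\phi_i(B')$.

Since $L[Y+Y']=L[Y]+L[Y']$ and $L[Y\cap Y']\subset L[Y]\cap L[Y']$, we have
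$$e(Y+Y')+e(Y\cap Y')\geq e(Y)+e(Y').$$
So the subspaces of maximal excess are closed under intersection. We call the smallest of them the {\bf canonical subspace}.

We use the following known result; see \cite[\S\S1.2--1.3]{IQS} for its sources.

\begin{theorem}\label{shrunk}
For $B_0,\ldots,B_n\in\Mat_M(k)$ the following are equivalent.

1) $\dim\sum_iB_iY\geq\dim Y$ for every subspace $Y\subset k^M$.

2) For some $N$ there are $X_1,\ldots,X_n\in\Mat_N(k)$ such that $B_0\otimes1+\sum_{i\geq1}B_i\otimes X_i$ is invertible.
\end{theorem}

The usual statement has $B_0\otimes X_0$ as first term. One may take $X_0$ invertible, and then equal to $1$.

\subsection{Pencils with semistable reduction}
Each of $\phi_1,\ldots,\phi_n$ acts on $k$ as the $p$-power map.

\begin{proposition}\label{goodred}
Let $\Phi$ be generic and let $L$ be a pencil over $\Cp$ with $\|L\|\leq1$. If $\overline L$ is semistable over $k$ then $L$ is strictly surjective.
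\end{proposition}

{\it Proof}. Fix an admissible $E_0$ and put $\Delta=\Delta_{E_0}$. Define endomorphisms $B_0,\ldots,B_n$ of the space of functions $\Delta\to k^m$ by $(B_iy)(g)=g(\overline A_i)y(g\phi_i)$. We first check that they satisfy condition 1 in Theorem \ref{shrunk}.

For a family $(Y_g)_{g\in\Delta}$ of subspaces of $k^m$ we claim that
\begin{equation}\label{family}
\sum_g\dim Y_g\leq\sum_g\dim\sum_ig(\overline A_i)Y_{g\phi_i}.
\end{equation}
As above there is a smallest family that maximizes the left side minus the right side. This difference is preserved by the action $(\gamma Y)_g=\gamma(Y_{\gamma^{-1}g})$ of $\fG$ on families. So the smallest family is invariant, that is, $Y_g=g(Y_1)$ for $g\in\fG$. For this family the difference equals $|\Delta|\,e(Y_1)\leq0$, which proves the claim.

Now let $Y$ be any subspace of functions $\Delta\to k^m$ and put $Z=\sum_iB_iY$. Fix a total order on $\Delta$. For $h,g\in\Delta$ put
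$$Y_{h,g}=\{y(g)\ :\ y\in Y,\ \ y(a)=0\ \text{whenever}\ ah^{-1}<gh^{-1}\},$$
and define $Z_{h,g}$ in the same way. For every $h$ we have $\sum_g\dim Y_{h,g}=\dim Y$, and similarly for $Z$. Also $g(\overline A_i)Y_{h\phi_i,g\phi_i}\subset Z_{h,g}$. For $c\in\Delta$ apply (\ref{family}) to the family $(Y_{cg,g})_g$. We get $\sum_g\dim Y_{cg,g}\leq\sum_g\dim Z_{cg,g}$. Summing over $c$ gives $\dim Y\leq\dim Z$, as required.

By Theorem \ref{shrunk}, for some $N$, the determinant of $B_0\otimes1+\sum_{i\geq1}B_i\otimes X_i$ is a non-zero polynomial over $k$ in the entries of the $X_i$. Take $\rho$ as in Definition \ref{generic}. The entries of the $\rho(\phi_i)$ remain algebraically independent over $k$. So the determinant of $\sum_{i\geq0}B_i\otimes\rho(\phi_i)$ is a non-zero element of $k[[t]]$. Let $v$ be its $t$-adic valuation.

Let $V_j=(k[t]/(t^j))^N$, with $\fG$ acting through $\rho$. Then $L_{E_0,V_j}$ is the reduction of this last matrix modulo $t^j$, so its kernel has dimension at most $v$. Since $\fG$ acts on $V_j$ through a finite $p$-group, $V_j$ factors through $\Delta_E$ for some $E\succ E_0$. By Lemma \ref{monotone},
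$$\nu_E(L)=\nu_{E,V_j}(L)\leq\nu_{E_0,V_j}(L)\leq v/j.$$
So $L$ is asymptotically invertible and Theorem \ref{criterion} applies. \qed

\subsection{Semistable reduction}

\begin{proposition}\label{langton}
If a pencil $L$ over $\Cp$ is semistable, then there are $B,B'\in\GL_m(\Cp)$ such that $\|BLB'\|\leq1$ and the reduction of $BLB'$ is semistable.
\end{proposition}

{\it Proof}. We may assume $\|L\|\leq1$.

\smallskip

{\it Step 1}. We show that $L$ stays semistable over every extension field $C$ of $\Cp$ equipped with automorphisms extending the $\phi_i$. Among all such $C$ and all subspaces $Y\subset C^m$ choose a pair with $e(Y)$ maximal, and then with $\dim Y$ minimal. Since $\Cp$ is algebraically closed, $C\otimes_{\Cp}C$ is a domain, and the $\phi_i\otimes\phi_i$ act on its fraction field. Over this field both base changes of $Y$ equal the canonical subspace. So every entry $c$ of the reduced echelon basis of $Y$ satisfies $c\otimes1=1\otimes c$. Thus $Y$ is defined over $\Cp$ and $e(Y)\leq0$.

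\smallskip

{\it Step 2}. Call a submatrix of size $a\times b$ large if $a+b>m$. We claim that there is $0<\epsilon<1$ such that, for all $U,U'\in\GL_m(\cO)$, every large submatrix of $ULU'$ has norm at least $\epsilon$.

If not, take sequences $U_j,U'_j$ for which a fixed large submatrix tends to $0$. Fix a non-principal ultrafilter on $\mathbb N$. Let $C$ be the ring of bounded sequences in $\Cp$ modulo those that tend to $0$ along the ultrafilter. It is a field to which the $\phi_i$ extend. The two sequences define $U,U'\in\GL_m(C)$ such that $ULU'$ has a zero submatrix of size $a\times b$ with $a+b>m$. The corresponding $b$ columns of $U'$ span a subspace $Y$ with $\dim L[Y]\leq m-a<b$. This contradicts Step 1.

\smallskip

{\it Step 3}. Choose a pencil $L'$ with coefficients in some $R_\pi$ such that $\|L-L'\|<\epsilon^m$. It also has the property of Step 2. We claim that for $B,B'\in\GL_m(\Cp)$,
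\begin{equation}\label{volume}
\|BL'B'\|\leq1\ \ \Longrightarrow\ \ |\det B\cdot\det B'|\leq\epsilon^{-m}.
\end{equation}
By the theory of elementary divisors we may assume $B=\operatorname{diag}(b_j)U$ and $B'=U'\operatorname{diag}(b'_j)$ with $U,U'\in\GL_m(\cO)$. Every large submatrix of $UL'U'$ has an entry of norm at least $\epsilon$. By Hall's marriage theorem there is a permutation $\omega$ such that all the entries in positions $(j,\omega(j))$ have norm at least $\epsilon$. Then $|b_jb'_{\omega(j)}|\leq\epsilon^{-1}$ for all $j$, and (\ref{volume}) follows.

\smallskip

{\it Step 4}. Consider pairs of $R_\pi$-lattices $\Lambda,\Lambda'\subset K_\pi^m$ such that each term of $L'$ maps $\Lambda$ into $\Lambda'$. Let the columns of $B'$ and of $B^{-1}$ be bases of $\Lambda$ and of $\Lambda'$, respectively. Then $\|BL'B'\|\leq1$. Start with $\Lambda=\Lambda'=R_\pi^m$.

Suppose the reduction of $BL'B'$ is not semistable. Then there are subspaces $Y\subset\Lambda/\pi\Lambda$ and $Z\subset\Lambda'/\pi\Lambda'$, with $\dim Z<\dim Y$, such that each term maps $Y$ into $Z$. Replace $\Lambda$ and $\Lambda'$ by $\pi^{-1}$ times the preimages of $Y$ and $Z$. This gives a new pair, and it multiplies $|\det B\cdot\det B'|$ by at least $|\pi|^{-1}$.

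By (\ref{volume}) the process stops, say after $j$ steps, and $|\pi|^{-j}\leq\epsilon^{-m}$. At that point the reduction of $BL'B'$ is semistable. Also $\Lambda\subset\pi^{-j}R_\pi^m$ and $\Lambda'\supset R_\pi^m$, so $|B'|\leq\epsilon^{-m}$ and $|B|\leq1$. Therefore $\|B(L-L')B'\|<1$, and $BLB'$ has the same reduction as $BL'B'$. \qed

\subsection{Systems of arbitrary order}
The first assertion below completes the proof of Theorem \ref{main}.

\begin{theorem}\label{systems}
Let $\Phi$ be generic and let $P$ be an $m\times l$ matrix over $\cD$.

1) If $P$ is non-degenerate then $P\colon\Cp^l\to\Cp^m$ is surjective.

2) Assume that $l=m$, that $P$ has coefficients in $\Zp$, and that $\overline P$ becomes invertible under some substitution $\phi_i\mapsto X_i\in\Mat_N(k)$. Then $P$ is strictly surjective.
\end{theorem}

{\it Proof}. We use Higman's linearization. Elementary row and column operations transform
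$$\begin{pmatrix}a+bc&0\\0&1\end{pmatrix}\ \ \text{into}\ \ \begin{pmatrix}a&b\\-c&1\end{pmatrix}.$$
Apply this repeatedly to the monomials $bc$ of length at least $2$ in a square matrix $P$. We obtain a pencil $L=W(P\oplus1)W'$, where $1$ is an identity matrix and $W,W'$ are invertible over $\cD$. So $P$ is surjective if $L$ is. If $P$ has coefficients in $\Zp$ then so do $W^{\pm1}$ and $(W')^{\pm1}$, and $P$ is strictly surjective if $L$ is.

1) The ring $\cD$ is the tensor ring of a bimodule over the field $\Cp$. By Cohn's theory \cite[\S\S2.4, 2.6, 7.5]{Co} it is a free ideal ring, and it embeds in a skew field $\mathcal U$ over which every non-degenerate $m\times l$ matrix has rank $m$. Discarding columns, we may assume that $P$ is square and invertible over $\mathcal U$. Then $L$ is invertible over $\mathcal U$.

If a subspace $Y$ had positive excess then, after changes of basis over $\Cp$, the first $\dim Y$ columns of $L$ would be supported in fewer than $\dim Y$ rows. This is impossible for an invertible matrix. So $L$ is semistable, and it is surjective by Propositions \ref{langton} and \ref{goodred}.

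2) The coefficients $\overline A_i$ of $\overline L$ have entries in $\Fp$. So the $p$-power map preserves excess, and it fixes the canonical subspace $Y$. Hence $\overline L[Y]=\sum_i\overline A_iY$. The substitution makes $\overline L$ invertible, so $e(Y)\leq0$ by Theorem \ref{shrunk}. Thus $\overline L$ is semistable and Proposition \ref{goodred} applies. \qed

\begin{remark}
Non-degeneracy cannot be weakened to left linear independence of the rows over $\cD$. The system $\phi_1u=0$, $\phi_2u=1$ has independent rows and no solution.
\end{remark}

\section{Non-linear equations}

Throughout this section $\Phi$ is generic.

\subsection{Local solvability}
Let $\Psi=(\Psi_1,\ldots,\Psi_m)$ be restricted power series over $\cO$ in finitely many variables $y_{j,\mu}$, where $1\leq j\leq l$ and $\mu$ is a word. For $u\in\cO^l$ let $\Psi\{u\}$ be the value of $\Psi$ at $y_{j,\mu}=\phi_\mu(u_j)$. The {\bf linearization} of $\Psi$ at $u$ is the $m\times l$ matrix $\Psi'_u$ over $\cD$ with entries
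$$\sum_\mu\frac{\partial\Psi_a}{\partial y_{j,\mu}}\{u\}\cdot\phi_\mu.$$

Locally this covers all arithmetic PDEs on affine space in the sense of \cite{BMP}, which are the restricted power series in the iterated Fermat quotients $\delta_\mu u_j$. Indeed, for $u\in R_\pi^l$ and $c$ large, each $\delta_\mu(u_j+p^cv_j)$ is a polynomial over $R_\pi$ in the $\phi_\nu(v_j)$.

\begin{theorem}\label{hensel}
1) If $\Psi'_u$ is non-degenerate then $\Psi$ maps every neighborhood of $u$ onto a neighborhood of $\Psi\{u\}$.

2) (Arithmetic PDE Hensel Lemma) Let $m=1$ and assume that one of the numbers $\frac{\partial\Psi}{\partial y_{j,\mu}}\{u\}$ is a unit. Then $\Psi$ maps $u+D(r)^l$ onto $\Psi\{u\}+D(r)$ for $0<r\leq1$. In particular, if $\Psi\{u\}\in\fm$ then $\Psi$ has a zero congruent to $u$ modulo $\fm$.

3) If $m=1$ and $\Psi$ is a non-constant polynomial then $\Psi$ defines an open map on a dense open subset of $\cO^l$.
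\end{theorem}

{\it Proof}. Put $\cN(v)=\Psi\{u+v\}-\Psi\{u\}-\Psi'_uv$. By Taylor's formula,
$$|\cN(v)-\cN(v')|\leq\max(|v|,|v'|)\cdot|v-v'|\ \ \ \text{for}\ \ v,v'\in\cO^l.$$
In assertion 1, Theorem \ref{systems} and the open mapping theorem for Banach spaces over $\Qp$ provide a constant $\kappa$ as in Lemma \ref{approx}. That lemma then applies for all small $r$.

In assertion 2 the operator $\Psi'_u$ is strictly surjective, by assertion 1 of Theorem \ref{main}. For $r<1$ apply Lemma \ref{approx} with $\kappa=1$ and $\theta=r$. The case $r=1$ follows by taking the union.

For assertion 3 use induction on the degree. Some partial derivative of $\Psi$ is non-zero. It is either constant or, by induction, open on a dense open set. In both cases it is non-zero on a dense open set, and assertion 1 applies there. \qed

\subsection{Ricci curvature}
Let $n\geq2$. Let $x$ be an $n\times n$ matrix of indeterminates, let $x^{(p)}=(x_{ij}^p)$, and let $\mathcal A$ be the $p$-adic completion of $\cO[x,\det(x)^{-1}]$. Consider a metric $q=1+ph$, with $h\in\Mat_n(\cO)$ symmetric.

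We recall the Abstract Arithmetic Levi-Civita Theorem \cite[Thm. 3.35]{BM1}, for $\pi=p$ and zero torsion symbol. Let $A_1,\ldots,A_n,B$ be invertible symmetric $n\times n$ matrices over a $p$-adically complete ring without $p$-torsion, with $B-A_i=pC_i$. Then there are unique matrices $\Lambda_i\equiv1$ mod $p$ such that
$$\Lambda_i^tA_i\Lambda_i=B,\ \ \ (\Lambda_i-1)_{aj}=(\Lambda_j-1)_{ai}.$$
They satisfy
\begin{equation}\label{christoffel}
\frac1p\big(B(\Lambda_i-1)\big)_{aj}\equiv\frac12\big((C_i)_{ja}+(C_j)_{ia}-(C_a)_{ij}\big)\ \ \textup{mod}\ \ p.
\end{equation}
Take $A_i=x^{(p)t}\phi_i(q)x^{(p)}$ and $B=(x^tqx)^{(p)}$. The {\bf arithmetic Levi-Civita connection} of $q$ is the tuple of continuous endomorphisms $\phi_i^G$ of $\mathcal A$ that extend the $\phi_i$ and send $x$ to $x^{(p)}\Lambda_i$. If $q$ has entries in $R_\pi$ it extends the connection constructed in \cite{BM1}.

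\begin{definition}\label{ricci}
The {\bf curvature} at the identity and the {\bf symmetrized Ricci tensor} of $q$ are
$$R^a_{ijl}=\frac1p\big((\phi_i^G\phi_j^G-\phi_j^G\phi_i^G)(x_{al})\big)_{|x=1},\ \ \ \ \Ric(q)_{jl}=\frac12\sum_i(R^i_{ijl}+R^i_{ilj}).$$
\end{definition}

We define curvature by commutators, as in \cite{Bu17}. The definition in \cite{BM2} has two further terms, which depend on a Weil monoid on a fixed ring $R_\pi$ and cancel when the $\phi_i$ commute on that ring.

Let $\cL$ be the following operator on symmetric matrices. It is a square matrix over $\cD$ of size $n(n+1)/2$, with coefficients in $\Zp$:
$$(\cL h)_{jl}=\sum_i\big(\phi_i^2h_{jl}-\phi_i\phi_jh_{il}-\phi_i\phi_lh_{ij}\big)+\frac12(\phi_j\phi_l+\phi_l\phi_j)\tr h.$$

\begin{lemma}\label{expansion}
There is a tuple $\Psi$ of restricted power series over $\Zp$ such that $2\Ric(1+ph)=\cL h+p\Psi\{h\}$ for all symmetric $h\in\Mat_n(\cO)$.
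\end{lemma}

{\it Proof}. Apply the theorem just recalled with $h,\phi_1h,\ldots,\phi_nh$ replaced by symmetric matrices of indeterminates. By uniqueness, the entries $\Gamma^a_{jl}:=p^{-1}(\Lambda_j-1)_{al}$ are restricted power series over $\Zp$ in $x$, $\det(x)^{-1}$, $h$ and the $\phi_ih$. Hence the $R^a_{ijl}$ are restricted power series over $\Zp$ in the $\phi_\mu h$, with $\mu$ of length at most $2$. The congruences below are congruences of such series.

At $x=1$ we have $B\equiv1$ mod $p^2$ and $C_i\equiv-\phi_ih$ mod $p$. So (\ref{christoffel}) gives
$$\Gamma^a_{jl}(1)\equiv-\frac12(\phi_jh_{la}+\phi_lh_{ja}-\phi_ah_{jl})\ \ \textup{mod}\ \ p.$$
The value of $\phi_i^G\phi_j^G(x)$ at $x=1$ is obtained from $x^{(p)}\Lambda_j$ by applying $\phi_i$ to the coefficients and substituting $x=\Lambda_i(1)$. Since $\Lambda_i(1)\equiv1$ mod $p$, we have $\Lambda_i(1)^{(p)}\equiv1$ mod $p^2$. Therefore
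$$R^a_{ijl}\equiv\phi_i(\Gamma^a_{jl}(1))-\phi_j(\Gamma^a_{il}(1))\ \ \textup{mod}\ \ p.$$
Now put $a=i$, sum over $i$, and use $\sum_i\Gamma^i_{il}(1)\equiv-\frac12\phi_l\tr h$. \qed

\medskip

For commuting variables $\cL$ is the classical linearized Ricci operator. That operator is degenerate, because it kills $h_{jl}=\phi_j\phi_lv$. The degeneracy disappears for non-commuting variables.

\begin{lemma}\label{pauli}
The operator $\cL$ is strictly surjective.
\end{lemma}

{\it Proof}. By Theorem \ref{systems} it is enough to find $X_1,\ldots,X_n\in\Mat_2(k)$ such that the substitution $\phi_i\mapsto X_i$ makes $\overline\cL$ injective on symmetric arrays $(h_{jl})$ of vectors in $k^2$.

First let $n\in\{2,3\}$. Take Pauli matrices, so that $X_iX_j+X_jX_i=2\delta_{ij}$, where $\delta_{ij}$ is the Kronecker symbol. Put $v_l=\sum_iX_ih_{il}$ and $w=\tr h$; then $\sum_lX_lv_l=w$. The equations $\overline\cL h=0$ become
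$$(n-4)h_{jl}+X_jv_l+X_lv_j+\delta_{jl}w=0.$$
Taking the trace gives $(2n-2)w=0$. Multiplying by $X_j$ and summing over $j$ gives $(2n-2)v_l=0$. Both $2n-2$ and $n-4$ are non-zero in $k$, so $h=0$.

Now let $n>3$ and put $X_i=0$ for $i>3$. The system becomes block triangular, with three kinds of diagonal blocks. Each has a determinant which is a polynomial in the entries of $X_1,X_2,X_3$. It is enough to see that each of these three polynomials is non-zero.

The unknowns $h_{jl}$ with $j,l\leq3$ give the block treated above. Each unknown $h_{jl}$ with $j,l>3$ gives the block $\sum X_i^2$, which is invertible at $(X_1,X_2,X_3)=(1,0,0)$. For each $l>3$ the unknowns $h_j:=h_{jl}$, $j\leq3$, give the block
$$(h_j)_j\mapsto\Big(\sum_{i\leq3}(X_i^2h_j-X_iX_jh_i)\Big)_j.$$
At the Pauli matrices its components are $h_j+X_jv$, where $v=\sum X_ih_i$. If they vanish then $4v=0$, and so all $h_j$ vanish. \qed

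\medskip

{\it Proof of Theorem \ref{einstein}}. By Lemma \ref{expansion} the equation for $q=1+ph$ reads
$$\cL h+p(\Psi\{h\}-2\lambda h)=2\lambda\cdot1+2T.$$
The second term on the left has Lipschitz constant at most $|p|$. By Lemma \ref{pauli}, and Lemma \ref{approx} with $\kappa=r=1$, every solution modulo $\fm$ lifts to an exact solution.

Modulo $\fm$ every $\phi_i\phi_j$ acts as the $p^2$-power map, which is bijective on $k$. So the equation has a solution if and only if $\overline T$ is in the image of the $k$-linear map $\cL_0$ on symmetric matrices given by
$$(\cL_0h)_{jl}=nh_{jl}-s_j-s_l+\tr h,\ \ \ s_l=\sum_ih_{il}.$$
This proves assertion 1. For every $h$ and $l$ we have
$$\sum_j(\cL_0h)_{jl}=n\tr h-\sum_js_j=\frac12\tr(\cL_0h),$$
so the Bianchi identity is necessary. Conversely, if $\overline T$ satisfies it then $\cL_0\overline T=n\overline T$. So $\overline T$ is in the image of $\cL_0$ when $p\nmid n$. \qed

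\end{document}
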